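\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cX}{\mathcal X}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\ten}{ten}
\DeclareMathOperator{\tr}{tr}

\title[Landau damping in an anisotropic micropolar fluid]{Anisotropic micropolar fluids subject to a nonuniform microtorque: Landau damping}
\author{Claude}
\date{Autonomous unpublished manuscript}

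\begin{document}

\begin{abstract}
We consider a viscous, incompressible micropolar fluid with anisotropic microstructure on the three-dimensional torus. Under a uniform microtorque, the equilibrium of oblong microstructure is known to be unstable, because the microstructure tends to align an axis of largest inertia with its spin. We prove that a generic curl-free nonuniformity of the microtorque suppresses this mechanism when the microinertia is small or the microtorque is weak. For arbitrary anisotropy and arbitrary initial orientations, solutions are global, the velocity and angular velocity relax to a steady state, the microinertia undergoes phase mixing, and the tilt of the microstructure stays close to its initial value for all time. In particular, the oblong equilibrium is nonlinearly stable. The proof combines a smoothing estimate along the flow with a scale-invariant bootstrap at the critical points of the spin rate.
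\end{abstract}

\maketitle

\section{Introduction}

\subsection{Brief discussion of the model}

A micropolar fluid, in the sense of Eringen \cite{Eri}, carries at each point a small rigid body that can rotate independently of the flow. Its state consists of the velocity $u$, the pressure $p$, the angular velocity $\omega$ of the microstructure, and the microinertia $J$, a positive definite symmetric matrix. On $\T^3=\R^3/(2\pi\Z)^3$, with density $\varrho$ and external microtorque $g=g(x)$, these satisfy
\begin{equation}\label{sys}
\begin{cases}
\varrho D_tu=\tilde\mu\Delta u+\kappa\nabla\times\omega-\nabla p,\qquad \nabla\cdot u=0,\\
JD_t\omega+\omega\times J\omega=\kappa\nabla\times u-L\omega+g,\\
D_tJ=[\Omega,J].
\end{cases}
\end{equation}
Here $D_t=\partial_t+u\cdot\nabla$ and $\Omega=\ten\omega$, where $\ten(v)w=v\times w$. The operator $L$ is
\[
L\omega=2\kappa\omega-(\tilde\alpha-\tilde\gamma)\nabla(\nabla\cdot\omega)-\tilde\gamma\Delta\omega,
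\]
and the viscosities satisfy $\kappa,\tilde\alpha,\tilde\gamma>0$ and $\tilde\mu>\kappa/2$. The fluid is \emph{anisotropic} if $J$ is not a multiple of the identity.

Remond-Tiedrez and Tice began the analysis of anisotropic fluids with the uniform microtorque $g=\tau e_3$, chosen as a first step in the study of nontrivial equilibria. When $J$ has spectrum $\{\lambda,\lambda,\nu\}$, they proved that the equilibrium is nonlinearly unstable for \emph{oblong} microstructure ($\lambda>\nu$) \cite{RT1} and asymptotically stable for \emph{oblate} microstructure ($\lambda<\nu$) \cite{RT2}. They also conjectured in \cite{RT1} that the long-time dynamics select the states in which the microstructure spins about an axis of largest inertia. The instability is present however small the microinertia or the microtorque may be.

We ask whether this picture persists when the microtorque is not exactly uniform. We find that, for small microinertia, it generically does not.

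\subsection{Statement of the main result}

If $g$ is smooth and curl-free, then so is $W=L^{-1}g$, and $(u,\omega)=(0,W)$ is a steady state of the isotropic equations. For $g=\tau e_3$ we have $W=\frac{\tau}{2\kappa}e_3$.

\begin{definition}[Nondegenerate microtorques]
A smooth curl-free microtorque $g$ is \emph{nondegenerate} if $W$ vanishes nowhere and all critical points of the spin rate $\phi=|W|$ are nondegenerate. We call $n=W/|W|$ the \emph{spin axis}.
\end{definition}

Nondegenerate microtorques are open and dense among the curl-free ones near $\tau e_3$ (Proposition \ref{generic}). The following summarizes Theorem \ref{main} and Corollaries \ref{stable} and \ref{weak}, where precise statements are given.

\begin{thm}[Nonlinear Landau damping]\label{informal}
Let $g$ be nondegenerate, let $\omega_0$ be smooth, and let $j_0$ be any smooth field of positive definite symmetric matrices. If $\eps$ and $u_0$ are sufficiently small, then the solution of \eqref{sys} with $\varrho=1$ and data $(u_0,\omega_0,\eps j_0)$ is global, and the following hold.
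\begin{enumerate}
\item $(u,\omega)$ converges to $(0,W)$ at an algebraic rate.
\item No axis is selected: the normalized moment of inertia $\eps^{-1}Jn\cdot n$ stays close to its initial value for all time.
\item $J$ converges weakly to a tensor that is axisymmetric about $n$. Unless $n$ is almost a principal axis of $j_0$, the norm $\norm{\nabla J(t)}_{L^2}$ grows at least linearly.
\end{enumerate}
Moreover, the equilibrium with symmetry axis $n$ is nonlinearly stable in $L^2$ for both oblong and oblate microstructure. The same conclusions hold for microinertia of any size if the microtorque is a sufficiently small multiple of a nondegenerate one.
\end{thm}

The initial orientations need not be close to any equilibrium, and the three principal moments may be distinct and may vary in space. The theorem has the following limits. The threshold for $\eps$ depends on $g$ and on bounds for the data. We make no claim for larger microinertia, or for an exactly uniform microtorque. We also do not claim that our decay rates are optimal.

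\section{Background, preliminaries, and discussion}

\subsection{Previous work}

Most of the mathematical theory of micropolar fluids concerns isotropic microstructure, for which the last equation of \eqref{sys} is trivial; see \cite{Luk}. In that setting Stevenson and Tice \cite{ST} constructed solutions with $u=0$ and curl-free $\omega$ and proved their stability. The closest works are \cite{RT1,RT2}, which treat anisotropic fluids near the equilibrium for a uniform microtorque. The splitting of $J$ into blocks that we use in \eqref{comp} comes from those papers. We know of no earlier long-time result for anisotropic fluids under a nonuniform microtorque.

Nonlinear damping by phase mixing was proved for the Vlasov--Poisson system by Mouhot and Villani \cite{MV} and near Couette flow by Bedrossian and Masmoudi \cite{BM}. Closer in spirit is the Kuramoto model, where a spread of frequencies prevents weakly coupled oscillators from synchronizing \cite{SMM,FGG,Die}. There the coupling is through a single mean field. Here the rotors are coupled by a singular kernel, they are moved by the flow that they create, and their frequency necessarily has critical points. Mixing of orientations also stabilizes active suspensions \cite{AO,CDG}, where the nonlinear results rely on diffusion. The microinertia in \eqref{sys} does not diffuse.

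Two of our tools are borrowed from dispersive equations. One is Kato's smoothing estimate and its use for weak non-selfadjoint perturbations \cite{Kat}. The other is its proof by a positive commutator, with a multiplier of the kind used by Doi \cite{Doi}.

\subsection{Nondegenerate microtorques}

\begin{prop}[Genericity]\label{generic}
Among smooth curl-free microtorques for which $W$ vanishes nowhere, the nondegenerate ones are open and dense in the $C^\infty$ topology.
\end{prop}

\begin{proof}
The operator $L$ is an isomorphism of smooth curl-free fields, and openness is clear. For density, let $W_\zeta=W+\nabla\zeta$, where $\zeta$ is a small trigonometric polynomial of degree at most two. Fix $x$ and a symmetric matrix $\Sigma$. The variation of $\zeta$ by $\frac12\sum_{k,l}\Sigma_{kl}\sin(y_k-x_k)\sin(y_l-x_l)$ changes $\nabla|W_\zeta|^2(x)$ by $2\Sigma W_\zeta(x)$ to first order, and this can be any vector. Hence $(\zeta,x)\mapsto\nabla|W_\zeta|^2(x)$ is a submersion. By parametric transversality, $|W_\zeta|^2$ has only nondegenerate critical points for almost every small $\zeta$, and so does $|W_\zeta|$.
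\end{proof}

\subsection{Heuristics for the damping}

Write $J=\eps j$. A tilted body spinning with angular velocity $W$ exerts a gyroscopic torque $\eps f$, where $f=W\times jW$. The viscous response to this torque reorients the microstructure. Since $f$ rotates about $n$ at rate $\phi$, it behaves like $e^{it\phi(x)}$. If $\phi$ is constant, the response stays coherent and can accumulate. Otherwise $f$ moves to frequency $t|\nabla\phi|$. The response gains two derivatives, so it has size $\eps(t|\nabla\phi|)^{-2}$, which is integrable in time.

This reasoning fails within distance $t^{-1/2}$ of a critical point of $\phi$. There the response has size $\eps/t$, which is not integrable, and the problem is invariant under parabolic scaling. No loss can be afforded in that region.

\subsection{Summary of techniques and plan of paper}

In Section \ref{sec:setup} we introduce a norm that measures $(\nabla u,\omega-W)$ on each ball whose radius is comparable to its distance from the critical points. We assume that this norm is small, and that particles drift by at most a small multiple of $T^{-1/2}$ between times $T$ and $2T$.

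In Section \ref{sec:mix} we prove weak decay of $f$ on each such ball. Only one derivative of the orientation field is controlled, so integration by parts alone does not give integrable decay. The missing decay comes from a smoothing estimate that holds in the presence of transport.

In Section \ref{sec:nonlinear} we add up the viscous responses of all the balls. We then recover the drift bound. It does not follow from the size of $u$, and we obtain it by integrating the balance of angular momentum in time. Section \ref{sec:boot} closes the bootstrap. Appendix \ref{app:lwp} contains the local theory, and Appendix \ref{app:aux} records some standard estimates.

\subsection{Notation}

We fix a nondegenerate $g$ and a number $M\ge1$. A constant is \emph{universal} if it depends only on $g$, $M$ and the viscosities. We write $A\lesssim B$ if $A\le CB$ for a universal $C$, and $A\approx B$ if also $B\lesssim A$. Functions on $\T^3$ are identified with periodic functions on $\R^3$. In mixed norms such as $L^2H^1$, the time variable comes first. Throughout, $r=13/25$, so that $1/2<r<8/15$.

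\section{The perturbative problem}\label{sec:setup}

In this section we rewrite the equations, state the bootstrap hypothesis, and record its first consequences.

\subsection{The equations}

\begin{definition}[Admissible data]
Let $0<\eps\le\varrho\le1$. The data $(u_0,\omega_0,\eps j_0)$ are \emph{admissible} if $u_0\in H^2$ is divergence-free with average zero, $\omega_0\in H^1$, and $j_0$ is symmetric with $M^{-1}\Id\le j_0\le M\,\Id$ and $\norm{j_0}_{W^{1,6}}\le M$. Their \emph{size} is
\[
\eta=\eps+\varrho^{1/2}\norm{u_0}_{H^2}+\eps^{1/2}\norm{\omega_0-W}_{H^1}.
\]
\end{definition}

In Sections \ref{sec:setup}--\ref{sec:nonlinear} we prescribe admissible data at time $t=1$ and consider a strong solution on $[1,T_*]$, as defined in Appendix \ref{app:lwp}. The spectrum of $j=J/\eps$ is transported, so $M^{-1}\Id\le j\le M\,\Id$ at all times. Set
\[
\theta=\omega-W,\qquad U=(u,\theta),\qquad \Xi=(\nabla u,\theta),\qquad f=W\times jW,\qquad h=jn\cdot n.
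\]
The momentum equations become
\begin{align}
\varrho D_tu-\tilde\mu\Delta u-\kappa\nabla\times\theta+\nabla p&=0,\label{ueq}\\
L\theta-\kappa\nabla\times u=-\eps D_t(j\omega)&=-\eps\big(f+jD_t\theta+j(u\cdot\nabla)W+\theta\times jW+\omega\times j\theta\big).\label{teq}
\end{align}
Since $D_t(jW)=f+O(|U|)$, we also have
\begin{equation}\label{feq}
D_tf=W\times f+O(|U|).
\end{equation}

On any ball of radius one, choose a smooth $SO(3)$-valued frame $Q$ with $Qe_3=n$. By compactness, its derivatives may be taken to be universally bounded. With $R=\ten e_3$, the matrix $\tilde j=Q^TjQ$ satisfies
\begin{equation}\label{frame}
D_t\tilde j=[\phi R+\ten\Theta,\tilde j],\qquad \ten\Theta=Q^T(\ten\theta)Q-Q^T(u\cdot\nabla)Q.
\end{equation}
Thus $\Theta$ is linear in $U$ with smooth coefficients. Define
\[
a=\tilde j_{13}+i\tilde j_{23},\quad b=\tfrac12(\tilde j_{11}-\tilde j_{22})+i\tilde j_{12},\quad m=\tfrac12(\tr j-3h),\quad \vartheta=\Theta_1+i\Theta_2 .
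\]
Then $h=\tilde j_{33}$ and $f=\phi^2Q(-\operatorname{Im}a,\operatorname{Re}a,0)^T$, and \eqref{frame} gives
\begin{equation}\label{comp}
D_ta=i(\phi+\Theta_3)a+im\vartheta-ib\bar\vartheta,\qquad D_th=2\operatorname{Im}(\bar\vartheta a),\qquad D_t\tr j=0 .
\end{equation}
The map $\tilde j\mapsto e^{\Phi R}\tilde je^{-\Phi R}$ multiplies $a$ by $e^{i\Phi}$ and $b$ by $e^{2i\Phi}$, and it fixes $h$ and $m$.

\subsection{The bootstrap hypothesis}

Let $\cC$ be the set of critical points of $\phi$, which is finite in $\T^3$, and let $d(x)=\operatorname{dist}(x,\cC)$. Nondegeneracy gives $|\nabla\phi|\approx d$. The letter $T$ denotes a dyadic time $1,2,4,\dots$, and we set
\[
I_T=[T,2T]\cap[1,T_*],\qquad \rho_T(x)=d(x)+T^{-1/2}.
\]
Given $T$ and a point $x_0$, put $\rho=\rho_T(x_0)$, $S=T\rho^2\ge1$ and $I_S=\rho^2I_T$. We rescale a function $v$ to
\[
w(s,z)=\rho^{-2}v(\rho^{-2}s,x_0+\rho z),\qquad s\in I_S,\quad |z|<1/2,
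\]
and we define, with norms taken over this region,
\begin{equation}\label{Snorm}
\norm{w}_S=S^{4/5}\norm{w}_{L^2(H^r\cap L^6)}+S^{7/10}\norm{w}_{L^2L^\infty}+S^{1/2}\norm{\nabla w}_{L^2L^2}+S^{-1/2}\norm{\nabla w}_{L^2L^6}.
\end{equation}
Finally, $\norm{v}_{\cX}$ is the supremum of $\norm{w}_S$ over $T$ and $x_0$. We have $\norm{w}_{L^2W^{1,6}}\lesssim\rho^{-1}\norm{v}_{L^2(I_T;W^{1,6})}$ and $S^{4/5}\rho^{-1}\lesssim T^{4/5}$. Hence
\begin{equation}\label{embed}
\norm{w}_S\lesssim S^{4/5}\norm{w}_{L^2W^{1,6}}\qquad\text{and}\qquad \norm{v}_{\cX}\lesssim\sup_TT^{4/5}\norm{v}_{L^2(I_T;W^{1,6}(\T^3))}.
\end{equation}

Until the end of Section \ref{sec:nonlinear} we assume that
\begin{equation}\label{H}
\mathfrak N(T_*):=\norm{\Xi}_{\cX}+\sup_T\sup_{t\in I_T}T^{1/2}\Big\|\int_T^tu\,dt'\Big\|_{L^\infty}+\sup_{1\le t\le T_*}\big(\varrho^{1/2}\norm{u}_{H^2}+\eps^{1/2}\norm{\theta}_{H^1}\big)\le\delta,
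\end{equation}
where $\eps\le\delta$ and $\delta$ is smaller than a universal constant. We write $\cN(t)=\norm{\Xi(t)}_{L^4}$. Since $u$ has average zero, $\cN$ controls $\norm{u}_{W^{1,4}}$ and $\norm{u}_{L^\infty}$.

\begin{lemma}[Global consequences]\label{global}
For every $T$,
\[
\norm{\cN}_{L^2(I_T)}\lesssim\delta T^{-4/5},\qquad \norm{U}_{L^2(I_T;H^1)}\lesssim\delta T^{-1/2},\qquad \norm{\nabla u}_{L^1(I_T;L^\infty)}\lesssim\delta .
\]
Moreover $\norm{u}_{\cX}\lesssim\delta$.
\end{lemma}

\begin{proof}
Cover $\T^3$ by balls $B(x_0,\rho/2)$ with $\rho=\rho_T(x_0)$, using boundedly many for each dyadic size of $\rho$. On such a ball, undoing the scaling gives
\begin{equation}\label{ball}
\norm{\Xi}_{L^2L^4}\lesssim\delta\rho^{3/20}T^{-4/5},\qquad \norm{\nabla\Xi}_{L^2L^2}\lesssim\delta\rho^{1/2}T^{-1/2},\qquad \norm{\Xi}_{L^1L^\infty}\lesssim\delta(T\rho^2)^{-1/5}.
\end{equation}
Summing over $T^{-1/2}\le\rho\lesssim1$ proves the first three bounds. The rescaling $w$ of $u$ satisfies $\norm{w}_{L^2L^\infty}\lesssim\delta\rho^{-1}T^{-4/5}\lesssim\delta S^{-4/5}$, and $\nabla w$ is $\rho$ times the rescaling of $\nabla u$. The last bound then follows from \eqref{embed}.
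\end{proof}

In particular $\int_t^{T_*}\cN\lesssim\delta t^{-3/10}$, so every particle travels a total distance $O(\delta)$. Near $\cC$ we need more precise information.

\begin{lemma}[Particle paths]\label{paths}
If $x_c\in\cC$ and $T^{-1/2}\le\ell\lesssim1$, then
\begin{equation}\label{osc}
\int_{I_T}\sup_{|x-x_c|\le\ell}|u(t,x)-u(t,x_c)|\,dt\lesssim\delta\ell\,(T\ell^2)^{-1/5}.
\end{equation}
If $X$ is a particle path, $t,t'\in I_T$ and $\rho=\rho_T(X(t'))$, then
\begin{equation}\label{move}
|X(t)-X(t')|\lesssim\delta\rho\,(T\rho^2)^{-1/5}.
\end{equation}
\end{lemma}

\begin{proof}
For $\ell\approx1$, the bound \eqref{osc} follows from $\int_{I_T}\cN\lesssim\delta T^{-3/10}$. For small $\ell$, integrate $\nabla u$ along rays from $x_c$. By \eqref{ball}, each dyadic scale $\rho'\in[T^{-1/2},\ell]$ contributes $O(\delta\rho'(T\rho'^2)^{-1/5})$, and these sum to the right side of \eqref{osc}.

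For \eqref{move}, let $x_c$ be a critical point nearest to $X(t')$, and write $\dot X=u(t,x_c)+(u(t,X)-u(t,x_c))$. By \eqref{H}, the first term integrates to at most $2\delta T^{-1/2}=2\delta\rho(T\rho^2)^{-1/2}$. The second is controlled by \eqref{osc} as long as $|X-x_c|\le2\rho$. For small $\delta$ this condition persists throughout $I_T$.
\end{proof}

\section{Analysis of the phase mixing}\label{sec:mix}

In this section we prove weak decay of $f$ on a single ball. We begin with a linear estimate.

\subsection{A smoothing estimate}

\begin{lemma}[Smoothing in the presence of transport]\label{kato}
Let $I=[s_0,s_1]$. Let the vector field $V$ and the function $\psi$ be real, with $\norm{V}_{L^1(I;W^{1,\infty})}+\norm{\psi}_{L^2(I;W^{1,\infty})}\le1$. If $w\in C(I;L^2(\R^3))$ is compactly supported and
\[
\partial_sw+V\cdot\nabla w=i(z_1+\psi)w+G,
\]
then, with a constant independent of $I$,
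\[
\norm{w}_{L^\infty L^2}+\norm{w}_{L^2H^{-r}}\lesssim\norm{w(s_0)}_{L^2}+\norm{G}_{L^1L^2+L^2H^r}.
\]
\end{lemma}

\begin{proof}
By density we may take $w(s_0)$ and $G$ smooth, so that $w$ takes values in $H^1$. Write $P=\norm{w}_{L^\infty L^2}$, $K=\norm{w}_{L^2H^{-r}}$, and let $N$ be the norm of $G$. The $L^2$ estimate gives
\[
P^2\lesssim\norm{w(s_0)}_{L^2}^2+N(P+K).
\]
Let $\Gamma$ be the self-adjoint Fourier multiplier with the symbol $\Gamma(\xi)=\xi_1\langle\xi\rangle^{-1}(2-\langle\xi\rangle^{1-2r})$, which has order zero. Then
\[
\partial_{\xi_1}\Gamma=(1+\xi_2^2+\xi_3^2)\langle\xi\rangle^{-3}(2-\langle\xi\rangle^{1-2r})+(2r-1)\xi_1^2\langle\xi\rangle^{-2-2r}\ge(2r-1)\langle\xi\rangle^{-2r}.
\]
Since $i[\Gamma,z_1]$ has symbol $\partial_{\xi_1}\Gamma$, we get
\[
\frac d{ds}\langle\Gamma w,w\rangle\ge(2r-1)\norm{w}_{H^{-r}}^2+\langle i[\Gamma,\psi]w,w\rangle+\big\langle([V_k,\Gamma]\partial_k+(\nabla\cdot V)\Gamma)w,w\big\rangle+2\operatorname{Re}\langle\Gamma G,w\rangle .
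\]
We have $[V_k,\Gamma]\partial_k=[V_k,\Gamma\partial_k]+\Gamma(\nabla\cdot V)$ and $\partial_k[\Gamma,\psi]=[\partial_k\Gamma,\psi]-(\partial_k\psi)\Gamma$. By Lemma \ref{aux}(1), the third term on the right is therefore $O(\norm{V}_{W^{1,\infty}}\norm{w}_{L^2}^2)$, and the second is $O(\norm{\psi}_{W^{1,\infty}}\norm{w}_{L^2}\norm{w}_{H^{-1}})$. Integrating in time gives $K^2\lesssim P^2+PK+N(P+K)$. Together with the bound on $P$, this proves the lemma.
\end{proof}

\subsection{Weak decay on one ball}

Fix a small universal $c_0>0$ with the following property. Whenever $x_B\notin\cC$ and $\rho_B=d(x_B)$, we have $16c_0\rho_B\le\min(\rho_B,1)$ and
\[
\nabla\phi(x)\cdot\nabla\phi(x_B)\ge\tfrac12|\nabla\phi(x_B)|^2\qquad\text{for }|x-x_B|\le8c_0\rho_B .
\]
Cover $\T^3\setminus\cC$ by \emph{Whitney balls} $B=B(x_B,c_0\rho_B)$, with boundedly many of each dyadic size. Take a subordinate partition of unity with $|\nabla^k\chi_B|\lesssim_k\rho_B^{-k}$. We write $B_k=B(0,kc_0)$.

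\begin{prop}[Weak decay of the gyroscopic torque]\label{local}
Let $B$ be a Whitney ball, $\rho=\rho_B$, and suppose that $S=T\rho^2\ge1$. On $I_S$, the function $F(s,z)=(\chi_Bf)(\rho^{-2}s,x_B+\rho z)$ can be written as
\begin{equation}\label{decomp}
F=F^\flat+S^{-1}\nabla\cdot F^\sharp,\qquad \norm{F^\flat}_{L^2H^{-r}}\lesssim S^{-4/5},\qquad \norm{F^\sharp}_{L^2H^{-r}}+\norm{F^\sharp}_{L^\infty L^\infty}\lesssim1,
\end{equation}
where $F^\flat$ and $F^\sharp$ are supported in $B_1$.
\end{prop}

\begin{proof}
Rotate the $z$ coordinates so that $\nabla\phi(x_B)$ points along the first axis, and use a frame $Q$ on $B(x_B,1)$. Let $T_B$ be the first dyadic time with $T_B\rho^2\ge1$, and put $S_0=T_B\rho^2\approx1$. For $T\ge T_B$ we have $\rho_T(x_B)\approx\rho$. Hence the rescalings of $\nabla u$ and $\Theta$ about $x_B$ by $\rho$ have norm \eqref{Snorm} of size $O(\delta)$ on $B_8$, for every $S=S_0,2S_0,\dots$.

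\textbf{Step 1: The flow and the phase.}
Let $Y(s,y)$ be the flow of the rescaled velocity $\tilde u=\rho^{-3}u$, with $Y(S_0,y)=y\in B_5$. Summing \eqref{move} over dyadic times gives $|Y-y|\lesssim\delta$. Thus $Y(s,B_5)\subset B_6$ and $Y(s,B_2)\supset B_1$. On $I_S$ we have $\norm{\nabla\tilde u}_{L^1L^\infty}\lesssim\delta S^{-1/5}$ and $\norm{\nabla^2\tilde u}_{L^1L^2}\lesssim\delta$. Differentiating the flow, we find
\[
|\nabla Y-\Id|\lesssim\delta,\qquad \norm{\partial_s\nabla Y}_{L^1(I_S;L^\infty)}\lesssim\delta,\qquad \norm{\nabla^2Y(s)}_{L^2}\lesssim\log2s .
\]
In particular, $Y(s,\cdot)$ is uniformly bi-Lipschitz, and it preserves volume.

The function $\tilde\phi(z)=\rho^{-2}(\phi(x_B+\rho z)-\phi(x_B))$ is bounded in every $C^k(B_8)$, and $\partial_1\tilde\phi\approx1$. Define the phase
\[
\Phi(s,y)=y_1+\int_{S_0}^s\rho^{-2}\phi(x_B+\rho Y(s',y))\,ds' .
\]
The chain rule gives
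\begin{equation}\label{phase}
\begin{gathered}
|\nabla\partial_s\Phi|\lesssim1,\qquad \norm{\nabla^2\partial_s\Phi}_{L^2}\lesssim\log2s,\\
\partial_1\Phi\approx s,\qquad |\nabla\Phi|\lesssim s,\qquad \norm{\nabla^2\Phi}_{L^2}\lesssim s\log2s .
\end{gathered}
\end{equation}
Except in Step 3, we now regard $\tilde j$ and the rescaled $\Theta$ as functions of $(s,y)$. Then \eqref{frame} and \eqref{comp} hold with $D_t$ replaced by $\partial_s$ and $\phi$ by $\partial_s\Phi$. On $I_S\times B_5$,
\begin{equation}\label{Theta}
\norm{\Theta}_{L^2(H^r\cap L^6)}\lesssim\delta S^{-4/5},\qquad \norm{\Theta}_{L^1L^\infty}\lesssim\delta S^{-1/5},\qquad \norm{\nabla\Theta}_{L^1L^2}\lesssim\delta .
\end{equation}

\textbf{Step 2: Smoothing in Lagrangian variables.}
We claim that if $w$ is supported in $B_4$ and $\partial_sw=i(\partial_s\Phi)w+G$ on a subinterval $[s_0,s_1]$ of $I_S$, then
\begin{equation}\label{K}
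\norm{w}_{L^\infty L^2}+\norm{w}_{L^2H^{-r}}\lesssim\norm{w(s_0)}_{L^2}+\norm{G}_{L^1L^2+L^2H^r}.
\end{equation}
Let $x_c$ be a critical point nearest to $x_B$, and set $z_*(s)=\rho^{-1}\int_T^{s/\rho^2}u(t,x_c)\,dt$. By \eqref{H}, $|z_*|\lesssim\delta S^{-1/2}$. The map $\Lambda(z)=(\tilde\phi(z),z_2,z_3)$ is a diffeomorphism on $B_8$, with universal bounds. Put $Z=\Lambda(Y-z_*)$. Then
\[
\partial_sZ=V(s,Z),\qquad \partial_s\Phi=\rho^{-2}\phi(x_B)+Z_1+\psi(s,Z),
\]
where, on $B_7$,
\[
V\circ\Lambda=\nabla\Lambda\,\big(\tilde u(\cdot+z_*)-\dot z_*\big),\qquad \psi\circ\Lambda=\tilde\phi(\cdot+z_*)-\tilde\phi .
\]
By \eqref{osc} and the bound on $\nabla\tilde u$, we have $\norm{V}_{L^1W^{1,\infty}}\lesssim\delta$. The bound on $z_*$ gives $\norm{\psi}_{L^2W^{1,\infty}}\lesssim\delta$. We cut off $V$ and $\psi$ outside $\Lambda(B_6)$, and we remove the constant $\rho^{-2}\phi(x_B)$ by multiplying $w$ by a unimodular function of $s$. Lemma \ref{kato} then applies in the variable $Z$. The map $y\mapsto Z$ is bi-Lipschitz, so it preserves $L^2$ and $H^r$. Its Jacobian determinant is the smooth positive function $\partial_1\tilde\phi\circ\Lambda^{-1}$ of $Z$, so by duality it also preserves $H^{-r}$. This proves \eqref{K}.

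\textbf{Step 3: Regularity at time $S_0$.}
We show that
\begin{equation}\label{start}
\norm{\nabla_y\tilde j(S_0)}_{L^2(B_5)}\lesssim1 .
\end{equation}
By scaling, it suffices to prove $\norm{\nabla\tilde j(T_B)}_{L^6(E)}\lesssim T_B^{1/4}$ in the original variables, where $E=B(x_B,5c_0\rho)$. If $T_B=1$, this is the hypothesis on $j_0$.

Otherwise $d\lesssim T_B^{-1/2}$ on $E$. Let $E_t$ be the set occupied at time $t\le T_B$ by the particles that lie in $E$ at time $T_B$. For such a particle, \eqref{move} gives
\[
d(X(T'))\le(1+C\delta)\,d(X(2T'))+C\delta T'^{-1/2}
\]
for dyadic $T'<T_B$. Since $1+C\delta<\sqrt2$, backward induction shows that $d\lesssim t^{-1/2}$ on $E_t$.

Now differentiate \eqref{frame}. The commutator with an antisymmetric matrix is skew-adjoint, so
\[
D_t|\nabla\tilde j|\lesssim|\nabla\phi|+|\nabla\Theta|+|\nabla u||\nabla\tilde j| .
\]
We have $\norm{\nabla\phi}_{L^6(E_t)}\lesssim t^{-3/4}$. The last term of \eqref{Snorm}, at the scale $T'^{-1/2}$, gives $\int_{I_{T'}}\norm{\nabla\Theta}_{L^6(E_t)}\,dt\lesssim\delta T'^{1/4}$. By Lemma \ref{global}, the quantity $q(t)=\norm{\nabla\tilde j(t)}_{L^6(E_t)}$ therefore satisfies
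\[
q(2T')\le e^{C\delta}\big(q(T')+CT'^{1/4}\big).
\]
Since $e^{C\delta}<2^{1/8}$ for small $\delta$, we conclude that $q(T_B)\lesssim T_B^{1/4}$.

\textbf{Step 4: Regularity of the profile.}
The profile $\cA=e^{-\Phi R}\tilde je^{\Phi R}$ has components $e^{-i\Phi}a$, $e^{-2i\Phi}b$, $h$ and $m$. It solves $\partial_s\cA=\mathcal R\cA$, where
\[
\mathcal R=[\ten(e^{-\Phi R}\Theta),\,\cdot\,]=\Theta_3\mathcal R_0+\operatorname{Re}(e^{-i\Phi}\vartheta\,\mathcal R_1)
\]
is skew-adjoint and $\mathcal R_0,\mathcal R_1$ are constant operators. Let $\mathcal U(s,y)$ be the orthogonal propagator from time $S_0$. Then
\begin{equation}\label{gradA}
\partial_k\cA(s)=\mathcal U(s)\Big(\partial_k\cA(S_0)+\int_{S_0}^s\mathcal U^{-1}(\partial_k\mathcal R)\cA\,ds'\Big).
\end{equation}
Apply \eqref{K} with $w(S)=0$ and with $G$ a cutoff of $\vartheta$. By \eqref{Theta}, this gives $\norm{\int_S^se^{-i\Phi}\vartheta\,ds'}_{L^2(B_3)}\lesssim\delta S^{-4/5}$ for $s\in I_S$. Integration by parts in time then yields, for any $q(s,y)$,
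\begin{equation}\label{dual}
\sup_{s\in I_S}\Big\|\int_S^se^{-i\Phi}\vartheta\,q\,ds'\Big\|_{L^2(B_3)}\lesssim\delta S^{-4/5}\big(\norm{q}_{L^\infty L^\infty}+\norm{\partial_sq}_{L^1L^\infty}\big).
\end{equation}
In \eqref{gradA}, the terms in which $\partial_k$ falls on $\Theta$ contribute $O(\delta)$ in $L^2$ on each dyadic interval. The remaining term has the form \eqref{dual} with $q=\partial_k\Phi\;\mathcal U^{-1}\mathcal R_1\cA$. By \eqref{phase} and \eqref{Theta}, the norm of $q$ is $O(S)$. Summing over dyadic intervals and using \eqref{start}, we get
\begin{equation}\label{profile}
\norm{\nabla\cA(s)}_{L^2(B_3)}\lesssim s^{1/5}.
\end{equation}

Next, \eqref{comp} and \eqref{dual}, with $q$ the conjugate of $e^{-i\Phi}a$, give $\norm{m(s)-m(s')}_{L^2(B_3)}\lesssim s'^{-4/5}$ for $S_0\le s'\le s$. Fix a cutoff $\chi$ supported in $B_3$ and equal to one on $B_2$. For $|\zeta|\le1/S_0$, compare $m(s)$ with $m(s')$ at $s'=\min(s,1/|\zeta|)$. With \eqref{profile}, this gives
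\[
\norm{(\chi m)(s,\cdot+\zeta)-(\chi m)(s)}_{L^2}\lesssim|\zeta|^{4/5}.
\]
Lemma \ref{aux}(2) and \eqref{Theta} now imply
\begin{equation}\label{source}
\norm{\chi m\vartheta}_{L^2(I_S;H^r)}\lesssim\delta S^{-4/5}.
\end{equation}

\textbf{Step 5: The decomposition.}
For $s\in I_S$, Duhamel's formula for \eqref{comp} reads
\begin{equation}\label{duhamel}
\chi a(s)=i\int_S^se^{i(\Phi(s)-\Phi(s'))}\chi m\vartheta\,ds'+e^{i\Phi(s)}\beta_*+\sum_{k=0,1}\int_S^se^{i(\Phi(s)+k\Phi(s'))}\beta_k(s')\,ds',
\end{equation}
where
\[
\beta_*=\chi\,(e^{-i\Phi}a)(S),\qquad \beta_0=i\chi\Theta_3\,e^{-i\Phi}a,\qquad \beta_1=-i\chi\bar\vartheta\,e^{-2i\Phi}b .
\]
By \eqref{K} and \eqref{source}, the first term of \eqref{duhamel} is $O(S^{-4/5})$ in $L^2H^{-r}$.

In the other terms the phase is nonstationary. Set $[\beta]=\norm{\beta}_{L^\infty}+S^{-1/5}\norm{\nabla\beta}_{L^2}$. By \eqref{Theta} and \eqref{profile},
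\begin{equation}\label{betas}
[\beta_*]+\int_{I_S}\big([\beta_0]+[\beta_1]\big)\,ds'\lesssim1 .
\end{equation}
Fix $s'\in I_S$, $k\in\{0,1\}$, and a function $\beta(y)$ supported in $B_3$. Put $\Psi=\Phi(s)+k\Phi(s')$ for $s\ge s'$ in $I_S$. Then $\partial_1\Psi\approx S$, and
\[
e^{i\Psi}\beta=e^{i\Psi}\beta^\flat+S^{-1}\partial_1(e^{i\Psi}\beta^\sharp),\qquad \beta^\sharp=\frac{S\beta}{i\partial_1\Psi},\qquad \beta^\flat=-\partial_1\Big(\frac{\beta}{i\partial_1\Psi}\Big).
\]
The bounds of Step 1 give
\begin{align*}
\norm{\beta^\flat}_{L^\infty L^2}+\norm{\partial_s\beta^\flat}_{L^1L^2}&\lesssim S^{-1}\norm{\nabla\beta}_{L^2}+S^{-1}\log(2S)\norm{\beta}_{L^\infty}\lesssim S^{-4/5}[\beta],\\
\norm{\beta^\sharp\partial_1Y}_{L^\infty L^\infty}+\norm{\partial_s(\beta^\sharp\partial_1Y)}_{L^1L^\infty}&\lesssim[\beta].
\end{align*}
Since $\partial_s\Psi=\partial_s\Phi$, we may apply \eqref{K} with $G\in L^1L^2$ to obtain
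\[
\norm{e^{i\Psi}\beta^\flat}_{L^2H^{-r}}\lesssim S^{-4/5}[\beta],\qquad \norm{e^{i\Psi}\beta^\sharp\partial_1Y}_{L^2H^{-r}\cap L^\infty L^\infty}\lesssim[\beta].
\]
We integrate these bounds in $s'$, using Minkowski's inequality and \eqref{betas}.

It remains to return to the variable $z$. The map $Y$ is bi-Lipschitz and preserves volume. Hence it preserves $H^{-r}$, and $(\partial_1w)\circ Y^{-1}=\nabla\cdot\big((w\,\partial_1Y)\circ Y^{-1}\big)$. Thus $a$ has a decomposition of the form \eqref{decomp} on $B_1$. Finally, $F$ is a linear combination of $a$ and $\bar a$ with smooth coefficients supported in $B_1$. Moving these coefficients inside the divergence produces a term of size $O(S^{-1})$ in $L^2H^{-r}$, which we add to $F^\flat$.
\end{proof}

\section{Nonlinear estimates}\label{sec:nonlinear}

In this section we improve each of the three terms in \eqref{H}. Consider the stationary problem
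\begin{equation}\label{stat}
-\tilde\mu\Delta v-\kappa\nabla\times\sigma+\nabla q=G_1,\qquad L\sigma-\kappa\nabla\times v=G_2,\qquad \nabla\cdot v=0,
\end{equation}
where $v$ and $G_1$ have average zero. When $G_1=0$ and $k\ne0$, its solution is
\[
\hat\sigma(k)=\Big(\frac{P_\parallel}{2\kappa+\tilde\alpha|k|^2}+\frac{P_\perp}{2\kappa-\kappa^2/\tilde\mu+\tilde\gamma|k|^2}\Big)\hat G_2(k),\qquad \hat v(k)=\frac{i\kappa\,k\times\hat\sigma(k)}{\tilde\mu|k|^2}.
\]
Here $P_\parallel$ and $P_\perp$ project onto $k$ and $k^\perp$, and $\hat\sigma(0)=\hat G_2(0)/2\kappa$. Note that $2\kappa>\kappa^2/\tilde\mu$. The same computation with $G_1\neq0$ gives, for each fixed $s\in\R$,
\begin{equation}\label{ell}
\norm{v}_{H^{s+3}}+\norm{\sigma}_{H^{s+2}}\lesssim\norm{G_1}_{H^{s+1}}+\norm{G_2}_{H^s}.
\end{equation}

We split $U=U^e+U^p$, where $U^e$ solves \eqref{stat} with $(G_1,G_2)=(0,-\eps f)$, and we split $\Xi$ in the same way. The multiplier taking $\eps f$ to $\Xi^e$ extends from $\Z^3$ to a smooth symbol of order $-2$ on $\R^3$. By Lemma \ref{aux}(3),
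\begin{equation}\label{kernel}
\Xi^e=\eps\,\mathcal K*f,\qquad |\nabla^k\mathcal K(x)|\lesssim_k|x|^{-1-k}(1+|x|)^{-10},
\end{equation}
where the convolution is over $\R^3$.

\subsection{The quasi-static response}

On $I_T$ we write $f$ as a sum of \emph{pieces}. These are the functions $\chi_Bf$ with $T\rho_B^2\ge1$, which have scale $\rho'=\rho_B$, together with one inner piece for each critical point. An inner piece is bounded, is supported within distance $2T^{-1/2}$ of its critical point, and has scale $\rho'=T^{-1/2}$.

There are boundedly many pieces of each dyadic scale per period cell. Each is supported in the concentric half of a ball of radius $\approx\rho'$ on which $\rho_T\approx\rho'$. Its rescaling $F$ is bounded and satisfies \eqref{decomp} with $S'=T\rho'^2$ in place of $S$. For an inner piece this is trivial, because $S'=1$. In particular,
\begin{equation}\label{Fneg}
\norm{F}_{L^2H^{-1}}\lesssim S'^{-1/2},\qquad \norm{F}_{L^2H^{-2}}\lesssim S'^{-4/5}.
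\end{equation}

\begin{lemma}[Decay of $f$ in negative norms]\label{fneg}
On $I_T$ we have
\[
\norm{f}_{L^2H^{-1}\cap L^\infty H^{-1}}\lesssim T^{-1/2},\qquad \norm{f}_{L^2H^{-2}\cap L^\infty H^{-2}}+\norm{\partial_tf}_{L^2H^{-2}}\lesssim T^{-4/5}.
\]
\end{lemma}

\begin{proof}
We use the embeddings $H^1\subset L^6$ and $H^2\subset W^{1,6}\subset L^\infty$ for test functions. They show that a piece has $H^{-1}(\T^3)$ norm $O(\rho'^{5/2}\norm{F}_{H^{-1}})$ and $H^{-2}(\T^3)$ norm $O(\rho'^3\norm{F}_{H^{-2}})$. By \eqref{Fneg}, its norms in $L^2(I_T)$ are then $O(\rho'^{1/2}T^{-1/2})$ and $O(\rho'^{2/5}T^{-4/5})$, and both are summable over the pieces.

By \eqref{feq}, $\norm{\partial_tf}_{H^{-k}}\lesssim\norm{f}_{H^{-k}}+\cN$ for $k=1,2$. The pointwise bounds follow from the Sobolev inequality on $[t-1,t]$ if $t\ge2$, and they are trivial if $t\le2$.
\end{proof}

\begin{prop}[Estimate of the quasi-static response]\label{elliptic}
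We have $\norm{\Xi^e}_{\cX}\lesssim\eps$.
\end{prop}

\begin{proof}
Fix $T$ and a target ball $B(x_0,\rho/2)$, with $\rho=\rho_T(x_0)$ and $S=T\rho^2$. The function $\rho_T$ is $1$-Lipschitz. So, apart from boundedly many \emph{near} pieces, which have $\rho'\approx\rho$ and lie within distance $O(\rho)$, the ball of each piece lies at a distance $D\gtrsim\rho+\rho'$ from the target.

\textbf{Step 1: Far pieces.}
By \eqref{kernel}, the $k$-th derivatives of the response to a far piece are $O(\rho'^3D^{-1-k}\norm{F}_{H^{-2}})$ on the target, for $k=0,1$. By \eqref{Fneg}, the rescaled response has $L^2W^{1,\infty}$ norm at most a constant times
\[
\rho^{-1}\rho'^2D^{-1}S'^{-4/5}\lesssim S^{-4/5}\min\big\{(\rho'/\rho)^{2/5},(\rho/\rho')^{3/5}\big\}.
\]
This is summable over dyadic $\rho'$, and the factor $(1+|x|)^{-10}$ in \eqref{kernel} makes the sum over period cells converge. By \eqref{embed}, the far pieces contribute $O(1)$ to \eqref{Snorm}.

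\textbf{Step 2: Near pieces.}
Here $S'\approx S$. After rescaling, the response is $K*F$, where $K$ is a cutoff of $\rho\mathcal K(\rho\,\cdot)$ to a fixed ball. Thus $|\nabla^kK(z)|\lesssim_k|z|^{-1-k}$. Let $P_N$, $N=1,2,4,\dots$, be the Littlewood--Paley projections, so that $\norm{P_NK}_{L^1}\lesssim N^{-2}$. Bernstein's inequality and \eqref{decomp} give, for $2\le q\le\infty$,
\[
\norm{P_NK*F}_{L^2L^q}\lesssim N^{r-\frac12-\frac3q}S^{-4/5}+\min\big\{N^{r+\frac12-\frac3q}S^{-1},\;N^{-1}S^{-1/2}\big\}.
\]
Since $F$ is bounded, the left side is also $O(N^{-2}S^{1/2})$. We sum in $N$, using this last bound only for $q=\infty$ and $N>S$. The result is
\begin{align*}
\norm{K*F}_{L^2H^r}&\lesssim S^{-4/5}+S^{-\frac1{2r}}\lesssim S^{-4/5},\\
\norm{K*F}_{L^2L^6}&\lesssim S^{-4/5}+S^{-\frac12-\frac1{2r+2}}\lesssim S^{-4/5},\\
\norm{K*F}_{L^2L^\infty}&\lesssim S^{r-\frac12-\frac45}+S^{-\frac12-\frac1{2r+3}}+S^{-3/2}\lesssim S^{-7/10}.
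\end{align*}
Finally, $\norm{\nabla K*F}_{L^2L^2}\lesssim\norm{F}_{L^2H^{-1}}\lesssim S^{-1/2}$ and $\norm{\nabla K*F}_{L^2L^6}\lesssim\norm{F}_{L^2L^6}\lesssim S^{1/2}$. These are the bounds required by \eqref{Snorm}.
\end{proof}

\subsection{The parabolic remainder}

\begin{prop}[Energy estimate for the remainder]\label{parabolic}
For every $T$,
\[
\sup_{I_T}\big(\varrho^{1/2}\norm{u^p}_{H^2}+\eps^{1/2}\norm{\theta^p}_{H^1}\big)+\norm{\Xi^p}_{L^2(I_T;H^2)}\lesssim(\eta+\delta^2)T^{-4/5}.
\]
Consequently,
\begin{gather}
\norm{\Xi}_{\cX}+\sup_t\big(\varrho^{1/2}\norm{u}_{H^2}+\eps^{1/2}\norm{\theta}_{H^1}\big)\lesssim\eta+\delta^2,\label{improve}\\
\varrho^{1/2}\norm{u(t)}_{L^2}+\eps^{1/2}\norm{\theta(t)}_{L^2}\lesssim(\eta+\delta^2)t^{-4/5}.\label{pointwise}
\end{gather}
\end{prop}

\begin{proof}
By \eqref{ueq} and \eqref{teq},
\[
\varrho\partial_tu^p-\tilde\mu\Delta u^p-\kappa\nabla\times\theta^p+\nabla p^p=G_1,\qquad \eps j\partial_t\theta^p+L\theta^p-\kappa\nabla\times u^p=G_2,
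\]
where
\begin{align*}
G_1&=-\varrho(\partial_tu^e+u\cdot\nabla u),\\
G_2&=-\eps\big(j(\partial_t\theta^e+u\cdot\nabla\theta+u\cdot\nabla W)+\theta\times jW+\omega\times j\theta\big).
\end{align*}
We have $\norm{u\cdot\nabla u}_{H^1}\lesssim\norm{u}_{H^2}\cN$ and $\norm{u\cdot\nabla\theta}_{L^2}+\norm{\theta}_{L^4}^2\lesssim\norm{\theta}_{H^1}\cN$. Therefore \eqref{ell} and \eqref{H} give
\[
\mathcal G:=\norm{G_1}_{H^1}+\norm{G_2}_{L^2}\lesssim\eps\norm{\partial_tf}_{H^{-2}}+\delta\cN .
\]
By Lemmas \ref{global} and \ref{fneg}, $\norm{\mathcal G}_{L^2(I_T)}\lesssim(\eps+\delta^2)T^{-4/5}$.

We make three energy estimates. First we test the system with $U^p$. Since $\tilde\mu>\kappa/2$,
\begin{equation}\label{coercive}
\tilde\mu\norm{\nabla u^p}_{L^2}^2-2\kappa\langle\nabla\times u^p,\theta^p\rangle+\langle L\theta^p,\theta^p\rangle\gtrsim\norm{U^p}_{H^1}^2 .
\end{equation}
The identity $\partial_tj=[\Omega,j]-\nabla\cdot(j\otimes u)$, together with $\eps\le\varrho$, gives
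\[
\eps\Big|\int\partial_tj\,\theta^p\cdot\theta^p\Big|\lesssim\eps(1+\norm{U}_{L^3})\norm{\theta^p}_{H^1}^2\lesssim\delta\norm{\theta^p}_{H^1}^2,
\]
and this is absorbed by \eqref{coercive}. Next we test the second equation with $j^{-1}L\theta^p$, and the first with $\Delta^2u^p$. For a universal $c>0$, we obtain
\begin{align*}
\frac d{dt}\Big(\varrho\norm{u^p}_{L^2}^2+\eps\int j\theta^p\cdot\theta^p\Big)+c\norm{U^p}_{H^1}^2&\lesssim\mathcal G^2,\\
\frac d{dt}\,\eps\langle L\theta^p,\theta^p\rangle+c\norm{\theta^p}_{H^2}^2&\lesssim\norm{u^p}_{H^1}^2+\mathcal G^2,\\
\frac d{dt}\,\varrho\norm{\Delta u^p}_{L^2}^2+c\norm{u^p}_{H^3}^2&\lesssim\norm{\theta^p}_{H^2}^2+\mathcal G^2 .
\end{align*}
A suitable combination $\mathcal E\approx\varrho\norm{u^p}_{H^2}^2+\eps\norm{\theta^p}_{H^1}^2$ of these energies satisfies
\[
\mathcal E'+c'\big(\mathcal E+\norm{\Xi^p}_{H^2}^2\big)\lesssim\mathcal G^2
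\]
for a universal $c'>0$. Since $f$ is bounded, $\norm{U^e}_{H^2}\lesssim\eps$ at all times, and so $\mathcal E(1)\lesssim\eta^2$. Gronwall's inequality proves the first assertion.

The bound \eqref{improve} follows from \eqref{embed} and Proposition \ref{elliptic}. The bound \eqref{pointwise} follows from $\norm{U^e}_{L^2}\lesssim\eps\norm{f}_{H^{-2}}$ and Lemma \ref{fneg}.
\end{proof}

\subsection{The drift}

Lemma \ref{global} bounds the drift on $I_T$ only by $T^{-3/10}$, which exceeds the radius $T^{-1/2}$ of the inner region. The next result exploits cancellation in time.

\begin{prop}[Estimate of the drift]\label{drift}
For $t\in I_T$ we have $\norm{\int_T^tu\,dt'}_{L^\infty}\lesssim(\eta+\delta^2)T^{-1/2}$.
\end{prop}

\begin{proof}
The pair $(v,\sigma)=\int_T^tU\,dt'$ solves \eqref{stat} with
\[
G_1=-\varrho\int_T^tD_tu\,dt',\qquad G_2=-\eps\int_T^tD_t(j\omega)\,dt' .
\]
By \eqref{ell}, $\norm{v}_{L^\infty}\lesssim\norm{v}_{H^{5/3}}\lesssim\norm{G_1}_{L^2}+\norm{G_2}_{H^{-4/3}}$. Decompose
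\[
j\omega=j\theta+f^\perp+hW,\qquad f^\perp=\phi^{-2}f\times W .
\]
We write $D_tq=\partial_tq+\nabla\cdot(q\otimes u)$ for $q=u$, $j\theta$ and $f^\perp$.

By \eqref{pointwise} and $\int_{I_T}\cN^2\lesssim\delta^2T^{-8/5}$, both $G_1$ and the contribution of $j\theta$ to $G_2$ are $O((\eta+\delta^2)T^{-4/5})$. For the other terms, we interpolate Lemma \ref{fneg} with $\norm{f}_{L^2L^2}\lesssim T^{1/2}$ to get, on $I_T$,
\[
\norm{f}_{L^2H^{-1/3}}\lesssim T^{1/6},\qquad \norm{f}_{L^2H^{-5/6}}\lesssim T^{-1/3}.
\]
With Lemma \ref{aux}(4), this gives
\[
\Big\|\int_T^tD_tf^\perp\,dt'\Big\|_{H^{-4/3}}\lesssim\norm{f}_{L^\infty H^{-1}}+\norm{\cN}_{L^2}\norm{f}_{L^2H^{-1/3}}\lesssim T^{-1/2}.
\]
Next, $D_t(hW)=(D_th)W+h\,u\cdot\nabla W$. By \eqref{comp}, $D_th$ is bilinear in $U$ and $f$ with smooth coefficients. Hence
\[
\norm{(D_th)W}_{L^1H^{-4/3}}\lesssim\norm{U}_{L^2H^1}\norm{f}_{L^2H^{-5/6}}\lesssim T^{-5/6}.
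\]
Finally,
\[
\int_T^th\,u\cdot\nabla W\,dt'=h(T)\,v\cdot\nabla W+\int_T^t\big(h(t')-h(T)\big)\,u\cdot\nabla W\,dt' .
\]
Since $\norm{\partial_th}_{H^{-1}}\lesssim\cN$, the last integral is bounded in $H^{-1}$ by a constant times $(\int_{I_T}\cN)^2\lesssim T^{-3/5}$. Altogether,
\[
\norm{v}_{H^{5/3}}\lesssim\eps\norm{v}_{L^2}+(\eta+\delta^2)T^{-1/2},
\]
and the first term on the right is absorbed.
\end{proof}

\section{The bootstrap damping argument}\label{sec:boot}

In this section we prove the main result and its corollaries. The data are again prescribed at $t=0$. We write $X(t,y)$ for the flow of $u$, and
\[
\langle j\rangle=h\,n\otimes n+\tfrac12(\tr j-h)(\Id-n\otimes n)
\]
for the average of $j$ over rotations about $n$.

\begin{thm}[Nonlinear Landau damping]\label{main}
Let $g$ be nondegenerate and let $M\ge1$. There are universal constants $\delta_0,C>0$ such that, for all admissible data of size $\eta\le\delta_0$, the system \eqref{sys} has a unique global strong solution $(u,\omega,\eps j)$. It has the following properties, where $f=W\times jW$ and $h=jn\cdot n$.
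\begin{enumerate}
\item \emph{Damping.} For all $t\ge0$,
\begin{gather*}
\varrho^{1/2}\norm{u(t)}_{L^2}+\eps^{1/2}\norm{\omega(t)-W}_{L^2}\le C\eta(1+t)^{-4/5},\\
\int_t^\infty\norm{(\nabla u,\omega-W)}_{L^4}\,dt'\le C\eta(1+t)^{-3/10},\qquad \norm{f(t)}_{H^{-1}}\le C(1+t)^{-1/2}.
\end{gather*}
\item \emph{No alignment.} For all $t\ge0$,
\[
\norm{h(t)-h(0)}_{L^4}+\norm{\langle j\rangle(t)-\langle j\rangle(0)}_{L^4}+\big\||f(t)|-|f(0)|\big\|_{L^4}\le C\eta .
\]
\item \emph{Scattering.} The flow $X(t,\cdot)$ converges uniformly to a map $X_\infty$. Let $\Phi=\int_0^t\phi(X)\,dt'$ and $R_\infty=\ten n(X_\infty)$. There is a field $j_\infty$ with $\norm{j_\infty-j_0}_{L^4}\le C\eta$ such that
\[
\norm{j(t,X(t,\cdot))-e^{\Phi R_\infty}j_\infty e^{-\Phi R_\infty}}_{L^4}\le C\eta(1+t)^{-3/10}.
\]
\item \emph{Mixing.} As $t\to\infty$, $j(t)$ and $\langle j\rangle(t)$ converge weakly in $L^2$ to the same limit. If $\norm{f(0)}_{L^2}>C\eta$, then $\liminf_{t\to\infty}t^{-1}\norm{\nabla j(t)}_{L^2}>0$.
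\end{enumerate}
\end{thm}

\begin{proof}
\textbf{Step 1: Global existence and damping.}
Translate the initial time to $1$ and take the maximal solution given by Proposition \ref{lwp}. By \eqref{embed} and the regularity of strong solutions, $\mathfrak N(T_*)$ is continuous in $T_*$, and $\mathfrak N(1)\le\eta$. By \eqref{improve} and Proposition \ref{drift}, the hypothesis \eqref{H} implies $\mathfrak N(T_*)\le C_1(\eta+\delta^2)$ for a universal $C_1\ge1$. Take $\delta=4C_1\eta$. If $\delta_0$ is small, the right side is at most $\delta/2$. By continuity, \eqref{H} holds on the whole interval of existence.

On bounded time intervals, \eqref{H} bounds $u$ in $L^\infty H^2$, $\omega$ in $L^\infty H^1$, $\nabla u$ in $L^1L^\infty$ and $\nabla\omega$ in $L^1L^6$. By \eqref{Jgrad}, it also bounds $J$ in $L^\infty W^{1,6}$. Hence the solution is global. Item (1) follows from \eqref{pointwise} and Lemmas \ref{global} and \ref{fneg}.

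\textbf{Step 2: No alignment and scattering.}
Each of $q=h,\langle j\rangle,|f|$ satisfies $|D_tq|\lesssim|U|$, by \eqref{feq} and \eqref{comp}. Each is also initially bounded in $W^{1,6}$. Since $D_t(q-q(0))=D_tq-u\cdot\nabla q(0)$, we get $\frac d{dt}\norm{q-q(0)}_{L^4}\lesssim\cN$. This proves (2).

The flow converges because $\norm{u}_{L^\infty}\lesssim\cN$. Define $\mathcal P(t,y)\in SO(3)$ by
\[
\partial_t\mathcal P=\ten\big(n(X)\times\partial_t[n(X)]\big)\mathcal P,\qquad \mathcal P(0)=\Id .
\]
Then $\mathcal Pn(y)=n(X)$ and $|\partial_t\mathcal P|\lesssim\cN$. With $R_0=\ten n(y)$, the matrix
\[
\mathcal B=e^{-\Phi R_0}\,\mathcal P^Tj(t,X)\,\mathcal P\,e^{\Phi R_0}
\]
satisfies $|\partial_t\mathcal B|\lesssim|U(t,X)|$. So $\mathcal P\to\mathcal P_\infty$ uniformly and $\mathcal B\to\mathcal B_\infty$ in $L^4$, both with error $O(\eta(1+t)^{-3/10})$. Item (3) follows with $j_\infty=\mathcal P_\infty\mathcal B_\infty\mathcal P_\infty^T$.

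\textbf{Step 3: Mixing.}
We have $\norm{\partial_t\langle j\rangle}_{H^{-1}}\lesssim\cN$, so the bounded function $\langle j\rangle(t)$ converges weakly. Locally, $j-\langle j\rangle$ is a linear combination of $a$, $b$ and their conjugates, with smooth coefficients.

Fix a Whitney ball and use the Lagrangian variables and the phase of Proposition \ref{local}. There $a$ and $b$ are $e^{i\Phi}$ and $e^{2i\Phi}$ times components of $\cA$. By \eqref{phase} and \eqref{profile}, one integration by parts in $y_1$ shows that their integrals against smooth functions supported in the ball are $O(s^{-4/5})$. Since $j$ is bounded and small neighborhoods of $\cC$ have small volume, $j-\langle j\rangle\rightharpoonup0$.

Suppose that $\norm{f(0)}_{L^2}>C\eta$, with $C$ enlarged if necessary. By (2), $\norm{f(t)}_{L^2}$ is bounded below. Hence there is a finite family of Whitney balls such that, at each time, $\norm{a}_{L^2}$ is bounded below on one of them. On that ball, \eqref{phase} and \eqref{profile} give $\norm{\partial_1a}_{L^2(B_2)}\ge cs\norm{a}_{L^2(B_2)}-Cs^{1/5}$. Since $|\nabla a|\lesssim|\nabla j|+1$ in the original variables, this proves (4).
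\end{proof}

If $j=\lambda\,\Id+(\nu-\lambda)k\otimes k$ with symmetry axis $k$, then $h=\lambda+(\nu-\lambda)(k\cdot n)^2$. Item (2) thus says that $(k\cdot n)^2$ stays within $C\eta/|\nu-\lambda|$ of its initial value in $L^4$. The field $k$ need not approach either of the configurations singled out by the conjecture of \cite{RT1}, namely $k\parallel n$ and $k\perp n$.

\begin{cor}[Stability of the equilibrium]\label{stable}
Let $\lambda,\nu>0$ and $j_{eq}=\lambda\,\Id+(\nu-\lambda)n\otimes n$. Take $M$ so large that $j_{eq}$ satisfies the admissibility bounds strictly, and fix $\eps\le\min(\varrho,\delta_0/2)$. Then $(0,W,\eps j_{eq})$ is a steady solution of \eqref{sys}, and it is nonlinearly stable in $L^2$ in the following sense. For every $\varsigma>0$ there is $\varsigma'>0$ such that every solution in Theorem \ref{main} that starts within $L^2$ distance $\varsigma'$ of it stays within distance $\varsigma$ for all time.
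\end{cor}

\begin{proof}
The state is steady because $[\ten W,j_{eq}]=0$ and $W\times j_{eq}W=0$. The difference $q=j-j_{eq}$ satisfies
\[
D_tq=[\Omega,q]+[\ten\theta,j_{eq}]-u\cdot\nabla j_{eq},
\]
so $\frac d{dt}\norm{q}_{L^2}\lesssim\norm{U}_{L^2}$. Also $|f|\lesssim|q|$. Test \eqref{ueq} and \eqref{teq} with $U$. The cubic terms vanish and the dissipation is nonnegative, so
\[
\frac d{dt}\Big(\varrho\norm{u}_{L^2}^2+\eps\int j\theta\cdot\theta\Big)\lesssim\norm{U}_{L^2}^2+\norm{q}_{L^2}^2 .
\]
By Gronwall's inequality, on $[0,T]$ the distance to the equilibrium is at most $C(\eps,T)$ times its initial value. For $t\ge T$, Theorem \ref{main}(1) gives
\[
\norm{U(t)}_{L^2}\lesssim\eps^{-1/2}T^{-4/5},\qquad \norm{q(t)}_{L^2}\le\norm{q(T)}_{L^2}+CT^{-3/10}.
\]
Choose first $T$ large and then $\varsigma'$ small.
\end{proof}

The corollary covers all sufficiently small perturbations in $H^2\times H^1\times W^{1,6}$. For a uniform microtorque and $\lambda>\nu$, by contrast, arbitrarily small multiples of a fixed smooth perturbation leave a fixed $L^2$ ball \cite{RT1}.

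\begin{cor}[Weak microtorques]\label{weak}
Let $g_1$ be nondegenerate. Consider \eqref{sys} with $\varrho=1$, $g=\eps g_1$ and data $(u_0,\omega_0,J_0)$, where $J_0$ satisfies the bounds imposed on $j_0$. Suppose that
\[
\eps+\eps^{-1/2}\big(\norm{u_0}_{H^2}+\norm{\omega_0-\eps L^{-1}g_1}_{H^1}\big)\le\delta_0 .
\]
Then Theorem \ref{main} and Corollary \ref{stable} apply to $(u/\eps,\omega/\eps)$ and $j=J$, as functions of $\eps t$. In particular, if the fluid starts from rest, then $\sup_t\norm{Jn\cdot n-J_0n\cdot n}_{L^4}\lesssim\eps^{1/2}$.
\end{cor}

\begin{proof}
The substitution $(u,\omega,p)(t)=\eps(u',\omega',p')(\eps t)$, $J(t)=j(\eps t)$ turns the system into \eqref{sys} with density $\eps$, microinertia $\eps j$ and microtorque $g_1$. The displayed quantity is the size of the new data.
\end{proof}

\begin{remark}
The condition $\nabla\times g=0$ was used only to remove $\kappa\nabla\times W$ from \eqref{ueq}. The results therefore hold for every smooth, nowhere vanishing $W$ such that $|W|$ has nondegenerate critical points, if the microtorque $LW$ is accompanied by the body force $-\kappa\nabla\times W$.
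\end{remark}

\appendix

\section{Local well-posedness}\label{app:lwp}

In this appendix $\varrho$ is fixed, and constants may depend on it and on the data. A \emph{strong solution} on $[0,T]$ is a solution of \eqref{sys} with
\[
u\in CH^2\cap L^2H^3,\qquad \omega\in CH^1\cap L^2H^2,\qquad \partial_t(u,\omega)\in L^2L^2,\qquad J\in C([0,T]\times\T^3)\cap L^\infty W^{1,6}.
\]

\begin{prop}[Local existence and uniqueness]\label{lwp}
Let $u_0\in H^2$ be divergence-free, let $\omega_0\in H^1$, and let $J_0\in W^{1,6}$ be symmetric and positive definite. Then there is a unique strong solution on some interval $[0,T]$. The time $T$ is bounded below in terms of these norms and $\norm{J_0^{-1}}_{L^\infty}$.
\end{prop}

\begin{proof}
Let $(v,\varpi)$ belong to the set of pairs with $\nabla\cdot v=0$ whose norms in $(L^\infty H^2\cap L^2H^3)\times(L^\infty H^1\cap L^2H^2)$ and in $H^1L^2$ are at most $K$. Solve $(\partial_t+v\cdot\nabla)J=[\ten\varpi,J]$ by characteristics. The spectrum of $J$ is transported, and
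\begin{equation}\label{Jgrad}
\frac d{dt}\norm{\nabla J}_{L^6}\le C\norm{\nabla v}_{L^\infty}\norm{\nabla J}_{L^6}+C\norm{\nabla\varpi}_{L^6}.
\end{equation}
Then solve, in this order and with the given initial data,
\begin{align*}
J\partial_t\omega+L\omega&=\kappa\nabla\times v+g-J(v\cdot\nabla)\varpi-\varpi\times J\varpi,\\
\varrho\partial_tu-\tilde\mu\Delta u+\nabla p&=\kappa\nabla\times\omega-\varrho\,v\cdot\nabla v,\qquad\nabla\cdot u=0 .
\end{align*}
Testing the first equation with $J^{-1}L\omega$ bounds $\omega$ in $CH^1\cap L^2H^2\cap H^1L^2$ by the data and the $L^2L^2$ norm of the right side. The method of continuity, starting from $J=\Id$, gives existence. The second equation is the Stokes system.

The right side of the first equation is bounded in $L^\infty L^2$, and $v\cdot\nabla v$ is bounded in $L^\infty H^1$. So for $K$ large and then $T$ small, the map $(v,\varpi)\mapsto(u,\omega)$ preserves our set. This set is convex, and it is compact in $L^2H^1$ by the Aubin--Lions lemma. The map is continuous in that topology. Indeed, along a convergent sequence the fields $J$ are precompact in $C([0,T]\times\T^3)$, and every limit solves the same uniquely solvable linear problems. Schauder's theorem gives a strong solution.

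For uniqueness, let $(u,\omega,J)$ be the difference of two strong solutions, and set
\[
\mathcal E=\varrho\norm{u}_{L^2}^2+\int J_1\omega\cdot\omega+\norm{J}_{L^3}^2 .
\]
In the energy estimate for the difference, the two terms that need care obey
\begin{gather*}
\Big|\int J(\partial_t\omega_2+u_2\cdot\nabla\omega_2)\cdot\omega\Big|\le\norm{J}_{L^3}\norm{\partial_t\omega_2+u_2\cdot\nabla\omega_2}_{L^2}\norm{\omega}_{L^6},\\
\norm{u\cdot\nabla J_2}_{L^3}\le\norm{u}_{L^6}\norm{\nabla J_2}_{L^6}.
\end{gather*}
The $L^6$ norms of $u$ and $\omega$ are absorbed by the dissipation. The remaining terms are handled using $\omega_i,\nabla u_i\in L^2L^\infty$ and $\nabla\omega_2\in L^2L^3$. We obtain $\mathcal E'\le A(t)\mathcal E$ with $A\in L^1$, and so $\mathcal E=0$.
\end{proof}

\section{Auxiliary results}\label{app:aux}

\begin{lemma}[Commutators, kernels, and products]\label{aux}
The following hold.
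\begin{enumerate}
\item If $|\partial^\alpha\mathsf m(\xi)|\le C_\alpha\langle\xi\rangle^{1-|\alpha|}$ on $\R^3$ for all $\alpha$, then $\norm{[\mathsf m(D),v]w}_{L^2}\le C\norm{v}_{W^{1,\infty}}\norm{w}_{L^2}$.
\item If $|q|\lesssim1$ and $\norm{q(\cdot+\zeta)-q}_{L^2(\R^3)}\lesssim|\zeta|^{4/5}$ for small $\zeta$, then $\norm{qw}_{H^r}\lesssim\norm{w}_{H^r}+\norm{w}_{L^6}$.
\item If $|\partial^\alpha\mathsf m(\xi)|\le C_\alpha\langle\xi\rangle^{-2-|\alpha|}$ on $\R^3$ for all $\alpha$, then the kernel $\mathcal K$ of $\mathsf m(D)$ satisfies $|\nabla^k\mathcal K(x)|\le C_{k,N}|x|^{-1-k}(1+|x|)^{-N}$ for all $k$ and $N$.
\item On $\T^3$ we have $\norm{vw}_{H^{-4/3}}\lesssim\norm{v}_{H^1}\norm{w}_{H^{-5/6}}$, and $\norm{vw}_{H^{-s}}\lesssim\norm{v}_{W^{1,4}}\norm{w}_{H^{-s}}$ for $0\le s\le1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) is the commutator theorem of Calder\'on and Coifman--Meyer \cite{CM}; see also \cite[Section 3.6]{Tay}. Item (3) is in \cite[Chapter VI]{Ste}.

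For (2), interpolation gives $\norm{q(\cdot+\zeta)-q}_{L^3}\lesssim|\zeta|^{8/15}$. Hence
\[
\norm{(qw)(\cdot+\zeta)-qw}_{L^2}\lesssim\norm{w(\cdot+\zeta)-w}_{L^2}+|\zeta|^{8/15}\norm{w}_{L^6}.
\]
Square this and integrate against $|\zeta|^{-3-2r}\,d\zeta$ near the origin, using $r<8/15$.

The first bound in (4) is a case of the product law $H^{s_1}\cdot H^{s_2}\subset H^{s_1+s_2-3/2}$, valid for $s_1,s_2<3/2$ with $s_1+s_2>0$ \cite[Chapter 2]{BCD}. For the second, $v$ is a multiplier on $L^2$ and on $H^1$, and we conclude by interpolation and duality.
\end{proof}

\begin{thebibliography}{CZDGV24}

\bibitem[AO22]{AO} D.~Albritton and L.~Ohm. On the stabilizing effect of swimming in an active suspension. arXiv:2205.04922, 2022.

\bibitem[BCD11]{BCD} H.~Bahouri, J.-Y. Chemin, and R.~Danchin. \emph{Fourier analysis and nonlinear partial differential equations}. Springer, 2011.

\bibitem[BM15]{BM} J.~Bedrossian and N.~Masmoudi. Inviscid damping and the asymptotic stability of planar shear flows in the 2D Euler equations. \emph{Publ. Math. Inst. Hautes \'Etudes Sci.}, 122:195--300, 2015.

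\bibitem[CM78]{CM} R.~R. Coifman and Y.~Meyer. Commutateurs d'int\'egrales singuli\`eres et op\'erateurs multilin\'eaires. \emph{Ann. Inst. Fourier}, 28(3):177--202, 1978.

\bibitem[CZDGV24]{CDG} M.~Coti Zelati, H.~Dietert, and D.~G\'erard-Varet. Nonlinear stability for active suspensions. arXiv:2404.01906, 2024.

\bibitem[Die14]{Die} H.~Dietert. Stability and bifurcation for the Kuramoto model. arXiv:1411.3752, 2014.

\bibitem[Doi96]{Doi} S.~Doi. Remarks on the Cauchy problem for Schr\"odinger-type equations. \emph{Comm. Partial Differential Equations}, 21:163--178, 1996.

\bibitem[Eri66]{Eri} A.~C. Eringen. Theory of micropolar fluids. \emph{J. Math. Mech.}, 16:1--18, 1966.

\bibitem[FGVG14]{FGG} B.~Fernandez, D.~G\'erard-Varet, and G.~Giacomin. Landau damping in the Kuramoto model. arXiv:1410.6006, 2014.

\bibitem[Kat66]{Kat} T.~Kato. Wave operators and similarity for some non-selfadjoint operators. \emph{Math. Ann.}, 162:258--279, 1966.

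\bibitem[{\L}uk99]{Luk} G.~{\L}ukaszewicz. \emph{Micropolar fluids: theory and applications}. Birkh\"auser, 1999.

\bibitem[MV11]{MV} C.~Mouhot and C.~Villani. On Landau damping. \emph{Acta Math.}, 207:29--201, 2011.

\bibitem[RTT19]{RT1} A.~Remond-Tiedrez and I.~Tice. Anisotropic micropolar fluids subject to a uniform microtorque: the unstable case. arXiv:1910.12942, 2019.

\bibitem[RTT24]{RT2} A.~Remond-Tiedrez and I.~Tice. Anisotropic micropolar fluids subject to a uniform microtorque: the stable case. \emph{Anal. PDE}, 17(1):41--132, 2024.

\bibitem[SMM92]{SMM} S.~H. Strogatz, R.~E. Mirollo, and P.~C. Matthews. Coupled nonlinear oscillators below the synchronization threshold: relaxation by generalized Landau damping. \emph{Phys. Rev. Lett.}, 68:2730--2733, 1992.

\bibitem[ST20]{ST} N.~Stevenson and I.~Tice. Analysis of micropolar fluids: existence of potential microflow solutions, nearby global well-posedness, and asymptotic stability. arXiv:2001.07166, 2020.

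\bibitem[Ste93]{Ste} E.~M. Stein. \emph{Harmonic analysis}. Princeton University Press, 1993.

\bibitem[Tay91]{Tay} M.~E. Taylor. \emph{Pseudodifferential operators and nonlinear PDE}. Birkh\"auser, 1991.

\end{thebibliography}

\end{document}
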